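\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sig}{\ensuremath{\Sigma_2^{\mathrm p}}}
\newcommand{\Del}{\ensuremath{\Delta_2^{\mathrm p}}}
\newcommand{\ceei}{\textsc{CEEI}\xspace}
\newcommand{\ce}{\textsc{CE}\xspace}
\newcommand{\blocker}{\textsc{SumBlocker}\xspace}
\newcommand{\eass}{$\exists\forall$-\textsc{SubsetSum}\xspace}
\newcommand{\yes}{\textsc{Yes}\xspace}
\newcommand{\no}{\textsc{No}\xspace}
\newcommand{\un}{\mathsf{unary}}
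\newcommand{\one}{\mathbf 1}

\title{Competitive Equilibrium from Equal Incomes:\\
A Complete Problem for the Second Level of the Polynomial Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider markets with indivisible goods and additive valuations, and ask how hard it is to decide whether a competitive equilibrium from equal incomes (CEEI) exists.
Bouveret and Lema\^itre raised this question in 2014, and the best known lower bound was NP-hardness.

We prove that the problem is \Sig-complete.
This holds for three agents, two of whom are identical, and for instances that are guaranteed to have an envy-free allocation of maximum social welfare.
If the values are written in unary, the three-agent problem is NP-complete, so it has no pseudo-polynomial algorithm unless $\mathrm P=\mathrm{NP}$.

Finally, we classify the problem for every fixed vector of rational budgets.
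For two agents with unequal budgets, an equilibrium always exists if the valuations are identical, while deciding existence is \Sig-complete if they may differ on a single item.
\end{abstract}

\section{Introduction}
We study the division of $m$ indivisible goods among $n$ agents with additive valuations by means of a market.
Every agent receives the same amount of artificial money, every item receives a price, and each agent must end up with a best bundle among those she can afford.
Such an outcome is a \emph{competitive equilibrium from equal incomes} (CEEI).
It is a classical notion of fairness~\cite{Var74}, and its approximate version is the basis of Budish's mechanism for course allocation~\cite{Bud11}.
Different entitlements are modeled by different budgets~\cite{BNT21,Seg20}.

Bouveret and Lema\^itre~\cite{BL16} arranged five fairness criteria on a scale of increasing strength: maximin share, proportionality, minimax share, envy-freeness, and CEEI.
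Each of them is unattainable in some instances, so each gives rise to an existence problem.
For the three middle criteria this problem is NP-complete~\cite{LMMS04,BL16,HNNR18}.
For the maximin share, Gupta and Seetharaman~\cite{GS26} recently proved \Del-completeness.
This leaves the top of the scale.
\begin{itemize}
\item[] \emph{Given additive valuations over indivisible goods, how hard is it to decide whether a CEEI exists?}
\end{itemize}

Two difficulties are visible.
An equilibrium allocation is envy-free, and deciding whether an envy-free allocation exists is NP-hard.
Moreover, a best affordable bundle is an optimal solution to a knapsack problem, so verifying an equilibrium is coNP-complete even when the prices are supplied~\cite{BHM15}.
The definition gives an upper bound of \Sig: there \emph{exist} an allocation and prices such that \emph{all} better bundles are too expensive.
The two difficulties need not add up, however, and for two agents the problem is in NP.

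The question was posed in the 2014 conference version of~\cite{BL16}.
Aziz~\cite{Azi15} and Br\^anzei, Hosseini, and Miltersen~\cite{BHM15} proved NP-hardness.
To our knowledge, the gap between NP and \Sig{} has remained since then.
This paper closes it.

\subsection{Our Results}
We classify two decision problems for additive valuations:
\begin{enumerate}
\item Does a given instance have a competitive equilibrium with equal budgets?
\item For a fixed budget vector, does a given instance have a competitive equilibrium with these budgets?
\end{enumerate}
Item values may be $k$-ary (taken from $\{0,\ldots,k-1\}$ for a constant $k\ge2$), written in unary, or general (written in binary).
Table~\ref{tab:results} gives the classification.

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.15}
\begin{tabular}{|l||ccc|}
\hline
\textbf{Equilibrium existence} & $k$-ary & unary & general\\
\hline
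$n=2$, equal budgets & P & P & NP-complete\\
$n=2$, unequal budgets & P & NP-complete & \Sig-complete\\
constant $n\ge3$, any budgets & P & NP-complete & \Sig-complete\\
general $n$, equal budgets & NP-complete & NP-complete & \Sig-complete\\
\hline
\end{tabular}
\caption{The second and third rows hold for each fixed rational budget vector, including equal budgets in the third row.
The first row follows from an argument of~\cite{BNT21}, and NP-hardness for general $n$ and unary values is due to~\cite{Azi15,BHM15}.
The theorems are collected in Sect.~\ref{sec:combine}.}
\label{tab:results}
\end{table}

Our main result is that CEEI existence is \Sig-complete for three agents.
Two of the agents in the reduction are identical, and every constructed instance has an envy-free allocation of maximum social welfare.
The hardness therefore comes from the prices, and is not inherited from the problem of combining envy-freeness with efficiency.

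The same reduction gives NP-completeness for three agents and unary values.
In this regime, the existence problems for the other four criteria on the scale are solvable by standard dynamic programming.
For two agents with unequal budgets, both hardness results hold when the valuations differ on one item only.
This is tight, since we show that an equilibrium always exists when they do not differ.

Our starting point is a reduction of Bu and Tao~\cite{BT26}, who prove \Sig-hardness of deciding whether six additive agents have an envy-free and Pareto-optimal allocation.
In their instance, the agents who value an item agree on its value, with one exceptional item, so a useful trade has to solve a subset-sum equation exactly.
The allocation fixes the existential variables by selecting from pairs of items tagged with powers of three, and the trade ranges over the universal variables.
We adopt this design, with a purchase in place of the trade.
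The new obstacle is that prices are also quantified existentially, and may be chosen to obstruct the purchase.
We restrict the prices with a small set of items that behaves like a divisible good (Lemma~\ref{lem:ruler}).

\subsection{Related Work}
\paragraph{Computational Complexity of Competitive Equilibria.}
The closest results are the hardness theorems of~\cite{Azi15,BHM15} described above.
Earlier, Deng, Papadimitriou, and Safra~\cite{DPS03} proved NP-hardness for exchange markets with indivisible goods and linear utilities.
Othman, Papadimitriou, and Rubinstein~\cite{OPR16} showed that finding Budish's approximate CEEI is PPAD-complete, using preferences that are not additive.

\paragraph{Computational Complexity of Fairness with Efficiency.}
Deciding whether an envy-free and Pareto-optimal allocation exists is \Sig-complete for monotone preferences~\cite{BL08} and for additive valuations~\cite{KBKZ09}.
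Bu and Tao~\cite{BT26} extended the latter result to six agents and, separately, to $3$-ary values.
They do not consider prices.
Their $3$-ary result has no analogue here unless $\mathrm{NP}=\Sig$, as Table~\ref{tab:results} shows.

\paragraph{Other Aspects of Markets with Indivisible Goods.}
Babaioff, Nisan, and Talgam-Cohen~\cite{BNT21} proved that two additive agents have an equilibrium if some allocation gives each her budget-proportional share, and also if their valuations are identical and their budgets are generic.
Segal-Halevi~\cite{Seg20} derived fairness properties of equilibria by letting an agent buy cheap parts of the allocated bundles.
Our soundness proofs use deviations of this kind.
We certify that they are affordable through random bundles with prescribed marginals, as in the AnyPrice share of Babaioff, Ezra, and Feige~\cite{BEF21}.

\section{Preliminaries}
\subsection{Market Model}
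There are agents $1,\ldots,n$ and a set $M$ of $m$ items.
Agent $i$ has a budget $b_i>0$ and a non-negative integer value $v_i(e)$ for each item $e$.
Rational values are allowed in constructions, and are made integral by scaling.
For a function $f$ on items, a bundle $S$, and a vector $x$ indexed by items, write $f(S)=\sum_{e\in S}f(e)$ and $f\cdot x=\sum_e f(e)x_e$.
The indicator vector of $S$ is $\one_S$, and $S+e$ stands for $S\cup\{e\}$.
An \emph{allocation} is a partition $(A_1,\ldots,A_n)$ of $M$ into possibly empty bundles.
It is \emph{envy-free} if $v_i(A_i)\ge v_i(A_j)$ for all $i,j$.

\begin{definition}[Competitive equilibrium]\label{def:ce}
An allocation $(A_1,\ldots,A_n)$ and prices $p\in\mathbb R_{\ge0}^M$ form a \emph{competitive equilibrium} if, for every agent $i$, we have $p(A_i)\le b_i$, and $p(T)>b_i$ for every $T\subseteq M$ with $v_i(T)>v_i(A_i)$.
We then say that $p$ \emph{supports} the allocation.
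The equilibrium is a \emph{CEEI} if all budgets are equal.
\end{definition}

Every equilibrium satisfies $p(M)\le\sum_i b_i$.
Scaling all budgets by a common factor does not affect existence.

\subsection{\ceei and \ce Problems}
We write \ceei-$[n,c]$ for the problem of deciding whether an $n$-agent instance has a CEEI, where $n=\infty$ means that the number of agents is part of the input.
For a fixed vector $b$ of positive rationals, \ce-$[b,c]$ asks whether an equilibrium with budgets $b$ exists.
The parameter $c$ describes the values.
It is an integer $k\ge2$ for $k$-ary values, $\un$ for unary encoding, and $\infty$ for binary encoding.

\begin{example}
The question of Bouveret and Lema\^itre concerns \ceei-$[\infty,\infty]$.
The problem \ceei-$[3,\infty]$ is a special case of it, and coincides with \ce-$[(1,1,1),\infty]$.
\end{example}

\section{How \ceei and \ce Are Placed in the Polynomial Hierarchy}\label{sec:intuition}
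This section explains Table~\ref{tab:results} informally and defines the problems that we reduce from.
Recall that a language is in \Sig{} if its members $x$ are characterized by a condition $\exists y\,\forall z\ \Phi(x,y,z)$, where $y,z$ have polynomial length and $\Phi$ is decidable in polynomial time.

\subsection{Equilibrium Problems in P and NP}
With unary values, an agent's knapsack problem can be solved by dynamic programming, so an allocation with prices is an NP certificate.
With constantly many agents and $k$-ary values, there are only polynomially many allocations up to symmetry, and we can try them all.
For two agents with equal budgets, an equilibrium exists as soon as an envy-free allocation does, so the universal quantifier disappears even for large values.

\subsection{Equilibrium Problems in \texorpdfstring{\Sig}{Sigma2p}}
As in~\cite{BT26}, our source of hardness is the following problem, which is \Sig-complete by a theorem of Berman et al.~\cite{BKLPR02}.

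\begin{problem}[\eass]
Given positive integers $x_1,\ldots,x_r$, $y_1,\ldots,y_{r'}$, and $\tau$ in binary, decide whether some $I\subseteq\{1,\ldots,r\}$ satisfies $\sum_{i\in I}x_i+\sum_{j\in J}y_j\ne\tau$ for all $J\subseteq\{1,\ldots,r'\}$.
\end{problem}

We pass through a variant in which the two quantifiers compete for the same elements.

\begin{problem}[\blocker]
Given a set $G$ with positive integer weights $w$, and an integer $s$ that is the weight of some element of $G$, decide:
\begin{itemize}
\item[\yes:] some $X\subseteq G$ with $w(X)=s$ meets every subset of $G$ of weight $s+1$;
\item[\no:] for every $X\subseteq G$ with $w(X)=s$, some subset of $G\setminus X$ has weight $s+1$.
\end{itemize}
\end{problem}

In the three-agent market, one agent is the \emph{buyer}, and the other two are identical \emph{traders}.
The buyer's bundle contains a set $X$ of weight $s$, and her budget would just cover a similar bundle built on weight $s+1$.
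Her spare money can be absorbed by surcharges on $X$, which put every better bundle that meets $X$ out of her reach.
A better bundle that avoids her own is held by the traders.
It cannot carry a significant surcharge, because the traders would then give it up and spend the money elsewhere.
Thus, an equilibrium exists exactly when $X$ can be chosen to meet every set of weight $s+1$.

The traders' reaction would be easy to enforce with a divisible good, but the buyer would spend her spare money on it.
We instead use items that are individually too large for her spare money, yet collectively almost divisible at the scale of a trader's budget.

\section{\ceei and \ce with Three or More Agents}\label{sec:main}
Sect.~\ref{sec:blocker} proves the hardness of \blocker, Sect.~\ref{sec:ruler} constructs the substitute for a divisible good, and Sect.~\ref{sec:three} gives the main reduction.

\subsection{Hardness of \blocker}\label{sec:blocker}
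The first part of the next proof uses the tagged pairs of~\cite{BT26}.
The second part encodes edges by distinct pairwise sums, following the treatment of bilevel knapsack by Caprara et al.~\cite{CCLW14}.

\begin{proposition}\label{prop:blocker}
\blocker is \Sig-hard. With weights written in unary, it is NP-hard.
\end{proposition}
\begin{proof}
We first treat a version with two positive targets $s$ and $t$.
It asks for a \emph{witness}, that is, a set of weight $s$ that meets every set of weight $t$.
All instances that we construct have at least one subset of weight $s$.

\emph{Binary weights.}
Given an \eass instance, let
\[
(c_1,\ldots,c_{2r+r'})=(x_1,\ldots,x_r,x_1,\ldots,x_r,y_1,\ldots,y_{r'}),\qquad W=1+\tau+\sum_i c_i .
\]
For each $i$, create a pair consisting of a light element of weight $3^iW$ and a heavy element of weight $3^iW+c_i$. Set
\[
s=W\sum_{i\le 2r}3^i+\sum_{i\le r}x_i,\qquad
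t=W\Big(\sum_{i\le r}3^i+\sum_{i>2r}3^i\Big)+\tau .
\]
The weight of a set determines how many elements it takes from each pair, as well as the sum of the $c_i$ over its heavy elements.
Hence, a set $X$ of weight $s$ takes one element from each of the first $2r$ pairs and nothing else.
Let $I(X)$ consist of the indices $i\le r$ whose heavy element is not in $X$.
Every $I\subseteq\{1,\ldots,r\}$ arises in this way: take the light element of pair $i$ and the heavy element of pair $r+i$ if $i\in I$, and do the opposite otherwise.
A subset of $G\setminus X$ has weight $t$ exactly when it consists of the remaining element of each of the first $r$ pairs and one element of each of the last $r'$ pairs, and its heavy elements contribute $\tau$.
Such a subset exists if and only if $\sum_{i\in I(X)}x_i+\sum_{j\in J}y_j=\tau$ for some $J$.
So a witness exists if and only if the \eass instance is a \yes instance.

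\emph{Unary weights.}
Take a \textsc{VertexCover} instance with vertices $1,\ldots,\nu$, where $\nu\ge2$, and a bound $1\le\kappa\le\nu$.
Let $\sigma_i=2\nu i^2+i$ and $\sigma=2\sigma_\nu$.
For $i\neq j$, the sum $\sigma_i+\sigma_j$ determines $i+j$ and $i^2+j^2$, and hence $\{i,j\}$.
We write weights with four digits, in a polynomially bounded base that exceeds the total of each digit over all elements.
For vertex $i$, create a vertex element $(\sigma_i,1,0,0)$ and a companion $(\sigma-\sigma_i,0,1,0)$.
For edge $\{i,j\}$, create an element $(\sigma-\sigma_i-\sigma_j,0,0,1)$.
Let $s=(\kappa\sigma,\kappa,\kappa,0)$ and $t=(\sigma,2,0,1)$.
The sets of weight $t$ are the edges together with their two endpoints.
A set of weight $s$ contains $\kappa$ vertices and no edge, and any $\kappa$ vertices with their companions have weight $s$.
So a witness exists if and only if there is a vertex cover of size $\kappa$.

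\emph{Consecutive targets.}
In either case, double all weights and both targets, and then let $Z=2(w(G)+s+t)+2$.
Add elements $f_0,f_1,f_2$ of weights $Z$, $Z-s$, and $Z+1-t$.
A set of weight $Z$ or $Z+1$ contains exactly one of them.
By parity, the sets of weight $Z+1$ are the sets $P+f_2$ with $P\subseteq G$ and $w(P)=t$.
Likewise, the sets of weight $Z$ are $\{f_0\}$ and the sets $X+f_1$ with $X\subseteq G$ and $w(X)=s$.
Now $X+f_1$ meets all sets of weight $Z+1$ exactly when $X$ is a witness.
The set $\{f_0\}$ does so only if no subset of $G$ has weight $t$, in which case every set of weight $s$ is a witness.
We have obtained an equivalent \blocker instance with target $Z$.
\end{proof}

\subsection{Rulers}\label{sec:ruler}
\begin{definition}
Let $0<\eta\le\frac12$, let $L=2^J$ for an integer $J\ge0$, and let $C=\lceil4/\eta\rceil$.
An \emph{$(\eta,L)$-ruler} for a valuation $v$ consists of $C$ items of value $L+2^j$ for each $j=0,\ldots,J$, and $(J+2)C$ items of value $L$.
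For an integer $t\ge L$, a \emph{filler} of value $t$ consists of $\lfloor t/L\rfloor-1$ items of value $L$ and one item of value $L+(t\bmod L)$.
\end{definition}

All these items have integer values in $[L,2L]$, and for fixed $\eta$ a ruler has $O(\log L)$ items.
Nevertheless, a ruler lets us round fractional bundles with an error below $1$.
The first step of the proof is standard dependent rounding (see, e.g.,~\cite{GKPS06}).

\begin{lemma}\label{lem:ruler}
Let $R$ be an $(\eta,L)$-ruler and let $E$ be a set of other items with values in $[0,2L]$.
Let $x\in[0,1]^{R\cup E}$ take a common value $\varphi\in[\eta,1-\eta]$ on $R$.
Then there is a random bundle $T\subseteq R\cup E$ such that $\Pr[e\in T]=x_e$ for every item $e$, and $|v(T)-v\cdot x|<1$ in every outcome.
\end{lemma}
\begin{proof}
To \emph{round} a real number means to replace it at random by its floor or its ceiling, preserving its expectation.
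Let $x_E$ be the restriction of $x$ to $E$.
It is a convex combination of vertices of the polytope $\{y\in[0,1]^E:v\cdot y=v\cdot x_E\}$, and each vertex has at most one fractional coordinate.
Sample a vertex and round that coordinate.
This gives a set $T_E$ with marginals $x_E$ and $|v(T_E)-v\cdot x_E|\le2L$.

Round $\varphi|R|$ to an integer $\nu$, which will be the number of ruler items in $T$. Put
\[
r_J=v\cdot x_E-v(T_E)+L(\varphi|R|-\nu).
\]
Then $r_J$ has mean zero and $|r_J|<3\cdot2^J$.
For $j=J,\ldots,0$, round $\varphi C+r_j/2^j$ to an integer $\nu_j$, and put
\[
r_{j-1}=r_j-2^j(\nu_j-\varphi C).
\]
The number $r_{j-1}$ is $2^j$ times a rounding error, so it has mean zero and $|r_{j-1}|<2^j$.
Therefore, $\mathbb E[\nu_j]=\varphi C$ and $|\nu_j-\varphi C|<4$ for every $j$.
The integer $\nu_*=\nu-\sum_j\nu_j$ has mean $\varphi(J+2)C$ and differs from its mean by less than $4(J+2)$.
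Since $\varphi C\ge4$ and $(1-\varphi)C\ge4$, we get $0\le\nu_j\le C$ and $0\le\nu_*\le(J+2)C$.

Let $T$ consist of $T_E$, of $\nu_j$ uniformly chosen ruler items of value $L+2^j$ for each $j$, and of $\nu_*$ uniformly chosen ruler items of value $L$.
Its marginals are $x$, and
\[
v(T)=v(T_E)+L\nu+\sum_j2^j\nu_j=v\cdot x-r_{-1},
\]
where $|r_{-1}|<1$.
\end{proof}

For any prices $p$, the expected price of $T$ is $p\cdot x$.
Thus, some outcome costs at most $p\cdot x$, and some outcome costs at least $p\cdot x$.

\subsection{\texorpdfstring{\Sig}{Sigma2p}-Hardness for Three or More Agents}\label{sec:three}
\begin{lemma}\label{lem:three}
Fix $n\ge3$ and $b\in\mathbb Q_{>0}^n$.
Then \ce-$[b,\infty]$ is \Sig-hard and \ce-$[b,\un]$ is NP-hard, even if all agents but one have the same valuation.
\end{lemma}
\begin{proof}
Assume that $\sum_i b_i=1$ and that $b_1$ is a smallest budget.
Agent $1$ is the buyer and the others are the traders.
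Let $\beta=1-b_1\ge\frac23$, let $\lambda_i=b_i/\beta$ for $i\ge2$, and let $d$ be a common denominator of the $\lambda_i$.
Note that $\sum_{i\ge2}\lambda_i=1$.

Given a \blocker instance $(G,w,s)$, put $\Omega=w(G)$ and choose the following parameters in order.
\begin{itemize}
\item $K=\lceil(|G|+1/b_1)(2n+d)\rceil$ and $h=K(\Omega+2)$.
\item $L$ is the least power of two with $L\ge h/b_1+n$, and $R$ is a $(b_1^2,L)$-ruler.
\item $\ell$ is the least even integer with $\ell h/2\ge v(R)+2L$, and $q=\ell h+K(s+1)$.
\item $\Gamma$ is the least multiple of $d$ for which $\Delta=b_1\Gamma/\beta-q$ is at least $n$.
\end{itemize}
We have $\ell h<q<(\ell+1)h$ and $n\le\Delta\le n+d$. Consequently,
\begin{equation}\label{eq:K}
b_1K\ge\Delta+n\qquad\text{and}\qquad K\ge|G|(\Delta+1).
\end{equation}
For each trader $i$, the number $t_i=\lambda_i\Gamma$ is an integer, and $t_i\ge b_1\Gamma/\beta>\ell h$.

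The items and their values $v$ are as follows.
\begin{itemize}
\item Each $e\in G$ is an item of value $Kw(e)$.
\item The set $H$ consists of $2\ell$ items of value $h$.
\item The set $D$ consists of the ruler $R$ and fillers $F_2,\ldots,F_n$, where
\[
v(F_2)=t_2-\tfrac{\ell h}2-v(R)-K(\Omega-s),\qquad v(F_3)=t_3-\tfrac{\ell h}2,\qquad v(F_i)=t_i\quad(i\ge4).
\]
These numbers are at least $L$ by the choice of $\ell$.
\end{itemize}
Every trader has valuation $v$.
The buyer agrees with $v$ on $G\cup H$ and has value $0$ on $D$.
Since $L=O(h)$, we have $\ell=O(\log L)$ and $\Gamma=O(L\log L)$.
So there are $|G|+O(\log L)$ items, each of value at most $2L=O(|G|\Omega)$, and the reduction is polynomial under both encodings.
Adding up the values and using~\eqref{eq:K} gives
\begin{equation}\label{eq:total}
v(M)=\Gamma+q-K,\qquad b_1v(M)=q+\beta\Delta-b_1K\le q-n.
\end{equation}

[Completeness]
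Let $X$ have weight $s$ and meet every set of weight $s+1$.
Give the buyer $X$ and $\ell$ items of $H$, for a value of $q-K$.
Give trader $2$ the set $F_2\cup R\cup(G\setminus X)$ and $\ell/2$ items of $H$.
Give trader $3$ the set $F_3$ and the last $\ell/2$ items of $H$, and give $F_i$ to each trader $i\ge4$.
Then every trader $i$ has value $t_i$.

Scale the budgets by $\Gamma/\beta$, so that trader $i$ has budget $t_i$ and the buyer has budget $q+\Delta$.
Set $p(e)=v(e)+\Delta+1$ for $e\in X$, and $p(e)=v(e)$ otherwise.
Trader $i$ pays exactly $t_i$, and she cannot afford a better bundle because $p\ge v$.
The buyer pays $q-K+|X|(\Delta+1)\le q$.

Let $T$ be a bundle that the buyer prefers. To bound its price from below, we may assume $T\subseteq G\cup H$.
Then $v(T)$ is a multiple of $K$, so $v(T)=q$ or $v(T)\ge q+K$.
In the second case, $p(T)>q+\Delta$.
In the first case, both $v(G)$ and $K(s+1)$ are less than $h$, so $T$ has exactly $\ell$ items of $H$ and $w(T\cap G)=s+1$.
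Then $T$ meets $X$, and again $p(T)>q+\Delta$.
We have an equilibrium.

[Soundness]
Suppose that $(G,w,s)$ is a \no instance and that there is an equilibrium with budgets $b$ and prices $p$.
Let $S$ be the buyer's bundle.
We have $p(M)\le1$ and $p(M\setminus S)\le\beta$.
The traders' optimality is used only through the following statement.

\begin{proposition}\label{prop:traders}
Let $y\in[0,1/\beta]^M$ take a common value of at least $\frac12$ on $R$.
If $p\cdot y\le\beta$, then $v\cdot y<v(M\setminus S)+n$.
\end{proposition}
\begin{proof}
Fix a trader $i$.
As $n\ge3$, we have $b_i\le1-2b_1$, so every coordinate of $\lambda_iy$ is at most
\[
b_i/\beta^2\le1-b_1^2/\beta^2\le1-b_1^2.
\]
On $R$, the coordinates are at least $b_1/2\ge b_1^2$.
By Lemma~\ref{lem:ruler}, some bundle has price at most $\lambda_i\,p\cdot y\le b_i$ and value greater than $\lambda_i\,v\cdot y-1$.
Trader $i$'s own bundle is at least as valuable.
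Summing over the traders proves the claim.
\end{proof}

\emph{Step 1: $v(S)<q$.}
Apply Proposition~\ref{prop:traders} to $y=\beta\one_M$.
It gives $v(S)<b_1v(M)+n$, which is at most $q$ by~\eqref{eq:total}.
In particular, $|S\cap H|\le\ell$.

\emph{Step 2: $S\cap D=\emptyset$.}
The traders hold at least $\ell$ items of $H$, so one such item $e$ costs at most $\beta/\ell$.
The buyer prefers $(S\setminus D)+e$ to $S$, so this bundle costs more than $S$.
Hence, $p(S\cap D)<\beta/\ell$.
The vector $y=\frac{\ell}{\ell+1}\one_{(M\setminus S)\cup D}$ therefore satisfies $p\cdot y\le\beta$, and
\[
v\cdot y\ge v(M\setminus S)+v(S\cap D)-\frac{v(M)}{\ell+1}.
\]
By~\eqref{eq:total}, $v(M)<(\ell+1)h/b_1$.
Proposition~\ref{prop:traders} now gives $v(S\cap D)<h/b_1+n\le L$.
Every item of $D$ has value at least $L$, so $S\cap D=\emptyset$.
It follows that $v(S)$ is a multiple of $K$.
Thus, $v(S)\le q-K$ and $v(M\setminus S)\ge\Gamma$.

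\emph{Step 3: some $T\subseteq(G\cup H)\setminus S$ satisfies $v(S)<v(T)\le q$.}
Let $H'$ consist of $\ell$ items of $H\setminus S$.
If $|S\cap H|<\ell$, then $v(S)<\ell h$, and we take $T=H'$.
Otherwise, $X=S\cap G$ has weight at most $s$.
If $w(X)<s$, add to $H'$ an element of weight $s$, which cannot belong to $X$.
If $w(X)=s$, add to $H'$ a subset of $G\setminus X$ of weight $s+1$, which exists in a \no instance.

\emph{Step 4: a contradiction.}
The buyer prefers $T$ to $S$, so $p(T)>b_1$.
Let $y=\frac1\beta\one_{M\setminus S}-\one_T$.
This vector lies in $[0,1/\beta]^M$, equals $1/\beta$ on $R$, and satisfies $p\cdot y<1-b_1=\beta$.
However,
\[
v\cdot y-v(M\setminus S)=\frac{b_1}\beta\,v(M\setminus S)-v(T)\ge\frac{b_1\Gamma}\beta-q=\Delta\ge n,
\]
which contradicts Proposition~\ref{prop:traders}.
The lemma now follows from Proposition~\ref{prop:blocker}.
\end{proof}

\begin{remark}\label{rem:ef}
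Let the budgets be equal, and form the allocation from the completeness part with $X$ consisting of one element of weight $s$.
This is possible in both \yes and \no instances.
Every trader receives value $q+\Delta$ and values the buyer's bundle at $q-K$.
The buyer receives at least $\ell h$ and values every other bundle below $\ell h/2+h\le\ell h$.
So the allocation is envy-free.
It also maximizes the social welfare $\sum_iv_i(A_i)$, since every item goes to an agent who values it most.
\end{remark}

\section{Proofs for the Other Results in Table~\ref{tab:results}}
We prove the upper bounds in Sect.~\ref{sec:member} and the remaining lower bounds in Sect.~\ref{sec:hard}.
Sect.~\ref{sec:combine} assembles the theorems.

\subsection{Memberships in Complexity Classes}\label{sec:member}
\begin{lemma}\label{lem:member}
All problems in Table~\ref{tab:results} are in \Sig. Those with unary or $k$-ary values are in NP.
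\end{lemma}
\begin{proof}
For an allocation $(A_1,\ldots,A_n)$, consider the pairs $(p,\varepsilon)$ with $p\ge0$, $0\le\varepsilon\le1$, and
\begin{equation}\label{eq:lp}
p(A_i)\le b_i\ \text{ for all }i,\qquad p(T)\ge b_i+\varepsilon\ \text{ whenever }v_i(T)>v_i(A_i).
\end{equation}
They form a bounded polytope, and the allocation is supported if and only if some vertex has $\varepsilon>0$.
There are $m+1$ variables and all coefficients are $0$ or $\pm1$, so vertices have polynomial bit length.
We can thus quantify existentially over allocations and prices, and universally over an agent and a bundle.
With unary values, the least price of a bundle of each given value can be computed in polynomial time by the usual knapsack recursion.
This removes the universal quantifier.
\end{proof}

\begin{lemma}\label{lem:kary}
For every fixed $b$ and $k$, \ce-$[b,k]$ is in P.
\end{lemma}
\begin{proof}
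The type of an item is its vector of $n$ values, so there are at most $k^n$ types.
Up to permuting items of the same type, there are at most $(m+1)^{nk^n}$ allocations.
For each of them, the supporting prices form a convex set.
By averaging, we may assume that the price of an item depends only on its type and its owner.
Then~\eqref{eq:lp} has polynomially many distinct constraints, which we can list, and we maximize $\varepsilon$ by linear programming.
\end{proof}

The next argument is from~\cite{BNT21}.
We include it because that paper assumes strict preferences.

\begin{lemma}\label{lem:twoequal}
Two agents have a CEEI if and only if they have an envy-free allocation.
\end{lemma}
\begin{proof}
A CEEI is envy-free, since each agent can afford the other's bundle.
For the converse, if one valuation is identically zero, give everything to the other agent at price zero.
Otherwise, normalize $v_1(M)=v_2(M)=1$ and let both budgets be $\frac12$.
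Envy-freeness means $v_i(A_i)\ge\frac12$ for both agents.
Choose an envy-free allocation maximizing $v_1(A_1)+v_2(A_2)$.
Since $v_1(A_1)\ge\frac12\ge v_2(A_1)$, some convex combination $p$ of $v_1$ and $v_2$ has $p(A_1)=p(A_2)=\frac12$.
If $v_1(T)>v_1(A_1)$, then also $v_2(T)>v_2(A_1)$, as otherwise $(T,M\setminus T)$ would contradict our choice.
So $p(T)>\frac12$.
The argument for agent $2$ is symmetric.
\end{proof}

The following lemma was proved for generic budgets in~\cite{BNT21}.

\begin{lemma}\label{lem:identical}
Two agents with identical valuations and unequal budgets always have an equilibrium.
\end{lemma}
\begin{proof}
We may assume $v(M)=1=b_1+b_2$ and $b_1<b_2$.
Let $A$ be a bundle of largest value $\alpha\le b_1$, and let $B$ be a bundle of smallest value $\alpha'>b_1$.
If $b_1/b_2<\alpha'/(1-\alpha)$, then the prices $\frac{b_2}{1-\alpha}v$ support $(A,M\setminus A)$.

Otherwise, $\alpha'/(1-\alpha)\le b_1/b_2<1$.
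Hence, $\alpha+\alpha'<1$ and $\alpha(1-\alpha)<\alpha'(1-\alpha')$, which gives $\alpha/(1-\alpha')<b_1/b_2$.
Give $B$ to agent $1$ and the rest to agent $2$.
Charge $b_1/\alpha'$ per unit of value on $B$, and the higher rate $b_2/(1-\alpha')$ elsewhere.
Both budgets are exhausted, and every bundle of value above $\alpha'$ costs more than $b_1$.
If agent $2$ prefers $T$, then $v(M\setminus T)\le\alpha$.
So $p(M\setminus T)\le\alpha b_2/(1-\alpha')<b_1$, and $p(T)>b_2$.
\end{proof}

\subsection{Hardness Results}\label{sec:hard}
Proposition~\ref{prop:traders} needs two traders.
With only two agents in total, we let both of them value the ruler, and place their entire disagreement on one item $z$.

\begin{lemma}\label{lem:two}
Fix positive rationals $b_1\ne b_2$.
Then \ce-$[b,\infty]$ is \Sig-hard and \ce-$[b,\un]$ is NP-hard, even if all values are positive and the two valuations differ on only one item.
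\end{lemma}
\begin{proof}
Assume $\theta=b_1/b_2<1$, and let $\mu=\min\{\theta,1-\theta\}$.
Let $\gamma=\mu(1-\mu)$ if $\mu<\frac12$, and $\gamma=\frac13$ if $\mu=\frac12$.
Then $\mu/2<\gamma<\mu$. Put
\[
\varphi_1=\frac{\mu-\gamma}{1-2\gamma},\qquad\varphi_0=\frac{\mu}{1-2\gamma}.
\]
We have $0<\varphi_1<1$, and also $0<\varphi_0<1$ when $\mu<\frac12$.
Fix a rational $\eta>0$ such that $[2\eta,1-2\eta]$ contains $\varphi_1$, and contains $\varphi_0$ when $\mu<\frac12$.

Given a \blocker instance $(G,w,s)$ with $\Omega=w(G)$, let
\[
\varepsilon=\frac1{\Omega+2},\qquad g=\lceil2/\theta\rceil+\varepsilon,\qquad U=g(\Omega+1).
\]
Let $L$ be the least power of two above $U$, and let $R$ be an $(\eta,L)$-ruler.
Let $\Lambda$ be the least integer with $\Lambda\ge C_0v(R)$ for which $\theta\Lambda$ and $\gamma\Lambda$ are integers.
Put $q=\theta\Lambda$ and $V=(1-2\gamma)\Lambda$.
Since $v(R)\ge L>U$, we can choose the constant $C_0$, depending only on $\theta$, so that
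\begin{equation}\label{eq:large}
V\ge v(R)+L,\qquad \eta V\ge3U,\qquad\gamma\Lambda\ge2L,\qquad(2\gamma-\mu)\Lambda>U.
\end{equation}
The agents share a valuation $v$ on the set $Q$ of the following items.
\begin{itemize}
\item Each $e\in G$ is an item of value $gw(e)$.
\item Two items $e_1,e_2$ have values $\gamma\Lambda-g(s+1)$ and $\gamma\Lambda-g(\Omega-2s-1)$.
\item The set $D$ consists of $R$ and a filler, with $v(D)=V$.
\end{itemize}
There is one more item $z$. With $a=q-\varepsilon/2$, its values are
\[
v_1(z)=a-gs,\qquad v_2(z)=a-g(s+1).
\]
All values are positive by~\eqref{eq:large}.
There are $|G|+O(\log L)$ items, and multiplying by $2/\varepsilon$ turns the values into integers bounded by a polynomial in $\Omega$.

We record four facts.
First, $v(Q)=\Lambda+gs$.
Second, subsets of $Q$ have values in $\varepsilon\mathbb Z$, so none has value $a$.
Third, all items of $Q\setminus G$ have value at least $L$.
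Hence, subsets of $Q$ of value at most $g(s+1)$ lie in $G$, and none has value strictly between $gs$ and $g(s+1)$.
Fourth, $v(e_1)+v(e_2)\ge2\gamma\Lambda-U>\mu\Lambda$.

\begin{proposition}\label{prop:slice}
Let $P_1,P_2\subseteq G$ be disjoint, and let $Q'=P_1\cup P_2\cup\{e_1,e_2\}\cup D$.
There is a random $T\subseteq Q'$ that contains each item of $Q'$ with probability $\theta$ and always satisfies $|v(T)-\theta v(Q')|<1$.
If $w(P_1)=s+1$ and $w(P_2)=\Omega-2s-1$, then always $v(T)=q$.
\end{proposition}
\begin{proof}
Let $B$ be $P_1+e_1$, $P_2+e_2$, or $\emptyset$, with probabilities $\mu$, $\mu$, and $1-2\mu$.
Put $\varphi=(\mu v(Q')-v(B))/V$.
We have $|v(Q')-\Lambda|\le U$, and $|v(B)-\gamma\Lambda|\le2U$ if $B\ne\emptyset$.
So $\varphi$ is within $3U/V\le\eta$ of $\varphi_1$ if $B\ne\emptyset$, and of $\varphi_0$ if $B=\emptyset$.
The latter case occurs only when $\mu<\frac12$, so always $\varphi\in[\eta,1-\eta]$.

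Apply Lemma~\ref{lem:ruler} to the constant vector $\varphi$ on $D$, and let $F$ be the union of $B$ and the resulting bundle.
Then $|v(F)-\mu v(Q')|<1$.
As $\mathbb E[v(B)]=\mu(v(Q')-V)$, we have $\mathbb E[\varphi]=\mu$, so $F$ contains each item of $Q'$ with probability $\mu$.
Under the additional hypothesis, $v(Q')=\Lambda$ and $v(B)\in\{0,\gamma\Lambda\}$.
Then $v(F)$ and $\mu\Lambda$ are integers, and hence equal.
Take $T=F$ if $\theta\le\frac12$, and $T=Q'\setminus F$ otherwise.
\end{proof}

[Completeness]
Let $X$ have weight $s$ and meet every set of weight $s+1$.
We claim that no $F\subseteq Q\setminus X$ of value $\mu\Lambda$ contains $e_1$.
Such a set would omit $e_2$ by the fourth fact, so $g(w(F\cap G)-s-1)$ would be an integer.
Since $|w(F\cap G)-s-1|<1/\varepsilon$, this forces $w(F\cap G)=s+1$, a contradiction.
As $v(Q\setminus X)=\Lambda$, we conclude that
\begin{equation}\label{eq:anchor}
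\text{a set }T\subseteq Q\setminus X\text{ of value }q\text{ contains }e_1\text{ if and only if }\theta>\tfrac12.
\end{equation}

Give $X+z$ to agent $1$ and $Q\setminus X$ to agent $2$. Their values are $a$ and $\Lambda$.
Let $\delta=\varepsilon/8$, and let $\sigma=\delta$ if $\theta>\frac12$ and $\sigma=-\delta$ otherwise.
Scale the budgets to $b_2=\Lambda+\sigma$ and $b_1=q+\theta\sigma$.
Set $p(e_1)=v(e_1)+\sigma$, set $p(e)=v(e)+2\delta$ for $e\in X$, and set $p=v$ on the rest of $Q$.
Finally, set $p(z)=b_1-p(X)$.
Both budgets are exhausted.
Since $p(X)<gs+\frac14$ and $g>2$, we have $p(z)>v_2(z)>0$.

A bundle that agent $2$ prefers is worth at least $\Lambda+\varepsilon/2$ to her.
It therefore costs at least $\Lambda+\varepsilon/2-\delta>b_2$.
Now let $T$ be a bundle that agent $1$ prefers.
If $z\in T$, then $v(T\cap Q)\ge g(s+1)$, so $p(T\cap Q)>p(X)$ and $p(T)>b_1$.
If $z\notin T$, then $v(T)\ge q$.
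In case $T$ meets $X$ or $v(T)\ge q+\varepsilon$, we get $p(T)\ge q+\delta>b_1$.
In the remaining case,~\eqref{eq:anchor} applies.
It gives $p(T)=q>b_1$ when $\theta\le\frac12$, and $p(T)=q+\delta>b_1$ when $\theta>\frac12$.
We have an equilibrium.

[Soundness]
Suppose that $(G,w,s)$ is a \no instance, so that $G$ has subsets of weight $s$ and of weight $s+1$.
Suppose that prices $p$ support an allocation $(S,M\setminus S)$.

\emph{Case 1: $v_1(S)\le a$.}
We claim that $p(Q\setminus X)\le b_2$ for some $X\subseteq G$ of weight $s$.
If $v_1(S)=a$, then $S=X+z$ for such an $X$, and agent $2$ holds $Q\setminus X$.
If $v_1(S)<a$, take any such $X$.
Agent $1$ prefers $X+z$, so $p(X+z)>b_1$, and the claim follows from $p(M)\le b_1+b_2$.

Split $G\setminus X$ into $P_1$ and $P_2$ with $w(P_1)=s+1$.
By Proposition~\ref{prop:slice}, some $T\subseteq Q\setminus X$ has value $q>a$ and price at most $\theta b_2=b_1$.
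This contradicts the optimality of $S$.

\emph{Case 2: $v_1(S)>a$.}
Then $v_2(S)\ge a$: this is clear if $z\notin S$, and otherwise $v(S\cap Q)\ge g(s+1)$ by the third fact.
We claim that $p(Y+z)\le b_1$ for some $Y\subseteq G$ of weight $s+1$.
If $v_2(S)=a$, then $S=Y+z$ for such a $Y$.
If $v_2(S)>a$, take any such $Y$.
Agent $2$ prefers $Q\setminus Y$ to $M\setminus S$, so $p(Q\setminus Y)>b_2$, and the claim follows.

Apply Proposition~\ref{prop:slice} with $P_1=G\setminus Y$ and $P_2=\emptyset$.
Some $T\subseteq Q\setminus Y$ satisfies $p(T)\ge\theta p(Q\setminus Y)$ and
\[
v(T)<\theta(\Lambda-g)+1\le q-1<a.
\]
Agent $2$ thus prefers $M\setminus T$ to $M\setminus S$. She can afford it, because
\[
p(M\setminus T)\le(1-\theta)p(M)+\theta p(Y+z)\le(1-\theta)(b_1+b_2)+\theta b_1=b_2.
\]
This is a contradiction, and the lemma follows from Proposition~\ref{prop:blocker}.
\end{proof}

\begin{lemma}\label{lem:binary}
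\ceei-$[\infty,2]$ is NP-hard.
\end{lemma}
\begin{proof}
Take a \textsc{VertexCover} instance with at least one edge and with bound $\kappa$.
Let $(V,E)$ consist of three disjoint copies of its graph.
This graph has a cover of size at most $3\kappa$ in a \yes instance, and none of size at most $3\kappa+2$ in a \no instance.
Create $|V|+1$ identical agents for each edge, and let $N$ be the total number of these edge agents.
The items are the vertices and $N$ dummies.
An edge agent has value $1$ for her two endpoints and for every dummy, and $0$ otherwise.
Add $3\kappa+1$ agents who value nothing.
All budgets are $1$.

[Completeness]
Let $C$ be a cover with $|C|\le3\kappa$.
Give price $1$ to the dummies and to $C$, and price $1/|V|$ to the other vertices.
Each edge agent receives a dummy.
The vertices of $C$ go to distinct additional agents, and one more additional agent receives $V\setminus C$.
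Any two items valued by the same edge agent cost more than $1$, so this is a CEEI.

[Soundness]
In a CEEI, every item costs at most $1$, so every edge agent has utility at least $1$.
Identical agents have equal utilities.
If an edge agent had utility at least $2$, the total utility would be at least $N+|V|+1$, which exceeds the number of items.
Hence, any two items valued by the same edge agent cost more than $1$.
The items priced above $\frac12$ therefore include $N-1$ dummies and a vertex cover $C$.
No agent holds two of them, so $N-1+|C|\le N+3\kappa+1$.
Thus, $|C|\le3\kappa+2$.
\end{proof}

\subsection{Combining the Results}\label{sec:combine}
\begin{theorem}[Equal budgets in the third and fourth rows]
For every $n\ge3$ and for $n=\infty$, \ceei-$[n,\infty]$ is \Sig-complete and \ceei-$[n,\un]$ is NP-complete.
Both hardness results hold even if all agents but one are identical and the input includes an envy-free allocation of maximum social welfare.
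\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:member}, Lemma~\ref{lem:three}, and Remark~\ref{rem:ef}.
\end{proof}

\begin{theorem}[Unequal budgets in the second and third rows]
For every fixed rational budget vector $b$ whose entries are not all equal, \ce-$[b,\infty]$ is \Sig-complete and \ce-$[b,\un]$ is NP-complete.
For two agents, this holds even if the valuations differ on one item, whereas every instance with identical valuations is a \yes instance.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:member}, \ref{lem:three}, \ref{lem:two}, and~\ref{lem:identical}.
\end{proof}

\begin{theorem}[First row]
\ceei-$[2,\un]$ is in P, and \ceei-$[2,\infty]$ is NP-complete.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:twoequal}, we must decide whether some $S$ has $v_1(S)\ge v_1(M)/2$ and $v_2(S)\le v_2(M)/2$.
This knapsack problem is in NP, and in P for unary values.
For $v_1=v_2$, it is \textsc{Partition}.
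\end{proof}

\begin{theorem}[First column]
Let $k\ge2$ be a constant.
Then \ce-$[b,k]$ is in P for every fixed $b$, and \ceei-$[\infty,k]$ is NP-complete.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:member}, \ref{lem:kary}, and~\ref{lem:binary}.
\end{proof}

\begin{remark}
Some definitions of equilibrium allow items of price zero to stay unallocated, or require all budgets to be spent.
Lemmas~\ref{lem:three} and~\ref{lem:two} hold under these conventions as well.
Unallocated free items can be handed to any agent, so the \no instances still have no equilibrium.
In the \yes instances, every agent holds an item, and raising its price until her budget is spent preserves the equilibrium.
Our reductions do use the fact that an agent may be indifferent between bundles, as the model of~\cite{BL16,Azi15,BHM15} permits.
We make no hardness claim under the additional promise that all preferences are strict.
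\end{remark}

\end{document}
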